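# The sharp threshold for noiseless regularisation by noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galeati and Gubinelli proved that a prevalent $\delta$-Hölder perturbation restores uniqueness for an ODE with drift in $B^\alpha_{\infty,\infty}$ when $\alpha>1-\frac1{2\delta}$. We prove that in dimension $d\ge2$ the exact condition is $\alpha\ge1-\frac1{2\delta}$. At the endpoint there is a unique flow of homeomorphisms. Below it, an explicit time-independent drift has non-unique solutions for a prevalent set of perturbations. Both statements also hold for fractional Brownian motion. We further gain one derivative in the regularity of the flow, and go below the threshold in dimension one.

## 1. Introduction

We study
$$x_t=x_0+\int_0^t b(x_u)\,du+w_t-w_0,\qquad t\in[0,1].\tag{1}$$
Here $b\in\mathcal C^\alpha:=B^\alpha_{\infty,\infty}(\mathbb R^d;\mathbb R^d)$ with $\alpha<1$, and $w\in C^\delta:=C^\delta([0,1];\mathbb R^d)$ with $0<\delta<1$. Write $\mathcal C^\alpha_c$ for the compactly supported drifts, and put
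$$z=\alpha+\frac1{2\delta}.$$

A property holds for *almost every* (a.e.) $w\in C^\delta$ if it holds on a prevalent set. This means that it holds on a Borel set $S$ for which some tight random element $W$ of $C^\delta$ satisfies $\mathbb P(\varphi+W\in S)=1$ for all $\varphi\in C^\delta$. Countable intersections of prevalent sets are prevalent [HSY].

Suppose that the averaged field $A_{s,t}(y)=\int_s^tb(y+w_u)\,du$ is a continuous function. A continuous path $x$ is a *solution* if $\theta=x-w$ satisfies
$$\theta_t-\theta_s-A_{s,t}(\theta_s)=o(t-s)\quad\text{uniformly as }t-s\downarrow0 .$$
For continuous $b$ this is the classical notion. It agrees with the nonlinear Young notion of [CG, GGu] whenever the latter applies. We say that $w$ *regularises* $b$ if exactly one solution on $[0,1]$ passes through each point of $[0,1]\times\mathbb R^d$, and these solutions form a continuous flow of homeomorphisms.

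### Previous results

* Galeati and Gubinelli [GGu, Theorem 1] treat $b\in\mathcal C_c^\alpha$ and a.e. $w\in C^\delta$. They obtain uniqueness from a fixed $x_0$ if $z>1$, and a $C^k$ flow if $z>k+1$.
* For fractional Brownian motion (fBm) of index $H$, Catellier and Gubinelli [CG] obtain path-by-path uniqueness if $\alpha>1-\frac1{2H}$. Galeati and Gerencsér [GGe] obtain a $C^1$ flow under the same strict inequality. They allow time-dependent drifts, so their result gives a $C^1$ flow for a.e. $w$ when $z>1$.
* At $\alpha=1-\frac1{2H}$, uniqueness is known on proper subspaces of $\mathcal C^\alpha$. These include $L^\infty$ for $H=\frac12$ [D], and Besov spaces with finite integrability index for $H<\frac12$ [ART, GHR]. For the $L^q_tL^p_x$ scale see [BLM].
* For $\alpha<1-\frac1{2H}$, Hess-Childs and Rowan [HR] construct random, *time-dependent* counterexamples, proving sharpness in $L^\infty_t\mathcal C^\alpha$ apart from the endpoint. They obtain non-uniqueness for $H\ge\frac12$, and explosive separation of trajectories for $H<\frac12$. They also treat each fixed Hölder path, but the exceptional set of drifts then depends on the path, so no prevalence statement follows. Autonomous random fields without noise are studied in [CHR].
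* For $d=1$ and $H\le\frac12$, Butkovsky and Mytnik [BM] prove pathwise uniqueness for fBm in a range below $1-\frac1{2H}$.

### New results

**Theorem 1.**

**(a)** If $z\ge1$, then every $b\in\mathcal C^\alpha_c$ is regularised by a.e. $w\in C^\delta$.

**(b)** If $z>1$ and $b\in\mathcal C_c^\alpha$, then for a.e. $w\in C^\delta$ the maps $x_0\mapsto x_t$ are locally $C^\mu$ for every $\mu<z$, uniformly in $t$.

**(c)** If $z<1$ and $d\ge2$, there is $b\in\mathcal C^\alpha_c$ with the following property. For every $|x_0|\le1$ and a.e. $w\in C^\delta$, equation (1) has two solutions that differ at Lebesgue-a.e. sufficiently small time.

**(d)** Let $d=1$ and $z\min(1,1+\alpha\delta)>\frac12$. This holds for all $\delta$ if $\alpha\ge0$. Then for every $b\in\mathcal C^\alpha_c$ and every $x_0$, equation (1) has exactly one solution for a.e. $w\in C^\delta$.

The drift in (c) is a smooth cut-off of the periodic field
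$$b(x)=\sum_{j\ge1}2^{-j\alpha}\sum_{k=1}^2\big(\cos 2^jx_k,\ \sin 2^jx_k,\ 0,\dots,0\big),\tag{2}$$
where $\alpha$ is first increased, if necessary, so that
$$\tfrac34<z<1,\qquad z\big(\tfrac12+z\delta\big)>\tfrac12.\tag{3}$$

**Theorem 2.** Let $W$ be an fBm of index $H\in(0,1)$.

**(a)** If $\alpha=1-\frac1{2H}$ and $b\in\mathcal C^\alpha_c$, then $W$ almost surely regularises $b$.

**(b)** Let $d\ge2$, let (3) hold with $\delta=H$, and let $b$ be given by (2). For every $x_0$, equation (1) with $w=W$ almost surely has two solutions that differ at a.e. time. Pathwise uniqueness fails as well.

The main points are the endpoint $z=1$ and the autonomous counterexample. Together they give a necessary and sufficient condition for $d\ge2$. We do not claim that (b) and (d) of Theorem 1 are optimal.

**Method.** At the endpoint we show that the flow of the drift truncated at frequency $2^n$ stretches at rate at most about $n\log n$. This is slow enough for an Osgood-type iteration of Shaposhnikov's telescoping argument [S].

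Below the endpoint, two particles move roughly as in a Kraichnan flow (compare [LR, HR]). The waves in (2) are circularly polarised, so the effective generator of their separation is a positive multiple of the Laplacian, whatever $\varphi$ is. Small powers of the distance are strictly subharmonic in the plane, and this forces separation.

Lemma 4 below is a frequency-localised form of Lê's stochastic sewing [L]. Freezing the drift by conditional expectation, as in Lemma 5, follows [G, GGe].

## 2. Noise and averaging

Fix $H\in(0,1)$ and set
$$\zeta=\alpha+\tfrac1{2H},\qquad\gamma=1+\alpha H=\tfrac12+\zeta H,\qquad\tau_j=2^{-j/H}.$$
We always have $\zeta>\frac12$ and $\alpha<1$, so $\frac12<\gamma<2$.

A *$j$-block* is a bounded function with spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, or in $\{|\xi|\le2\}$ if $j=0$. Write $b=\sum_jb_j$ with $j$-blocks $b_j$, so that
$$\|D^kb_j\|_\infty\lesssim2^{j(k-\alpha)}=2^{j(k-\zeta)}\tau_j^{-1/2}.$$
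For the field (2), $b_j$ is the $j$-th summand. Put $b^n=\sum_{j\le n}b_j$, and let $\Phi^n_{s,t}$ be the flow of $\dot\theta=b^n(\theta+w)$.

We take $w=\varphi+W$, with $\varphi$ deterministic and continuous and $W$ adapted to a filtration $(\mathcal F_t)$. We write $\mathbb E_s$, $\mathbb P_s$ and $\|\cdot\|_{q|s}$ for expectation, probability and $L^q$ norm conditional on $\mathcal F_s$.

### 2.1 Two noises

We use the following properties, in which $L_n\ge1$ is a nondecreasing sequence.

**(N1)** $\|W_t-\mathbb E_sW_t\|_{2|s}\le C(t-s)^H$.

**(N2)** If $s+\tau_n\le u\le t$ and $F$ is bounded and continuous, the $k$-th derivatives of $y\mapsto\mathbb E_sF(y+W_u,y+W_t)$ are bounded by $C_kL_n^k(u-s)^{-kH}\|F\|_\infty$.

**Lemma 3.** Fractional Brownian motion satisfies (N1) and (N2) with $L_n=1$. For any $L_n\uparrow\infty$, they are also satisfied by a process whose law is compactly supported in $C^H$ and invariant under $t\mapsto1-t$. The constants $C,C_k$ do not depend on $(L_n)$.

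*Proof.* Take a two-sided fBm with $\mathcal F_t=\sigma(W_v:v\le t)$. Conditional variances are deterministic, which gives (N1).

By the spectral representation, a function $\psi$ with $\psi(0)=0$ and $\psi'\in C_c^\infty$ has Cameron–Martin norm
$$\|\psi\|_{\mathcal H}^2=c_H\int|\xi|^{2H-1}|\widehat{\psi'}(\xi)|^2d\xi .$$
Suppose that $\|\sum c_l\psi_l\|_{\mathcal H}^2\le\sum c_l^2$ for all $(c_l)$. Then the covariance minus $\sum\psi_l\otimes\psi_l$ is positive semidefinite. So each component of $W$ can be realised as
$$\tilde W+\sum_lZ_l\psi_l,\tag{4}$$
with $Z_l$ independent standard Gaussians, independent of $\tilde W$.

Apply this to a single smooth step function, equal to $0$ before $s$ and to $c(u-s)^H$ after $u$. A common shift of $W_u$ and $W_t$ is then a shift of $Z$, which is independent of $\mathcal F_s$. Differentiating the density of $Z$ gives (N2).

For the second process, let $\Lambda(t)=(1-|t|)_+$ and $a_m=1/L_{\lfloor H(m-2)_+\rfloor}$. Let $Z_{m,k}$ be i.i.d. vectors with a smooth compactly supported density, and put
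$$W_t=\sum_{m\ge0}a_m2^{-mH}\sum_{k=0}^{2^m}Z_{m,k}\Lambda(2^mt-k),\qquad \mathcal F_t=\sigma\big(Z_{m,k}:(k-1)2^{-m}<t\big).$$
The sum over $m\ge M$ has $C^H$ norm $O(a_M)$, so the law has compact support. It is clearly reversible.

A hat whose coefficient is not revealed by time $s$ vanishes at $s$. It is therefore at most $\min(1,2^m(t-s))$ at $t$, and (N1) follows.

For (N2), choose $m$ with $2^{1-m}\le u-s<2^{2-m}$. Then $a_m\ge1/L_n$. At most four hats of level $m$ are nonzero at $u$ or $t$, and their coefficients are independent of $\mathcal F_s$. The hats form a partition of unity. So shifting these coefficients by $y2^{mH}/a_m$ shifts both $W_u$ and $W_t$ by $y$. Differentiate their density. ∎

In the moment estimates below involving only blocks $j\le n$, constants may depend on $L_n$, but not otherwise on $n$, and not on $\varphi$. The second process is used only for Theorem 1(a). There we let $L_n$ grow so slowly that the finitely many constants needed are $O(\log\log n)$.

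Suppose that, for all $x,x'$, the function $y\mapsto F(x+y,x'+y)$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. Then (N2) and the reverse Bernstein inequality give, for every $N$ and $s\le u\le t$,
$$|\mathbb E_sF(W_u,W_t)|\lesssim_N\|F\|_\infty\big(1+(u-s)/\tau_j\big)^{-N}.\tag{5}$$
The function $F$ may be $\mathcal F_s$-measurable.

### 2.2 Averaging along perturbed paths

Call $X=W+\vartheta$ *$K$-admissible* if $\vartheta$ is continuous and adapted, and almost surely
$$\|\vartheta_u-\mathbb E_v\vartheta_u\|_{2|v}\le K\big((u-v)\vee\tau_n\big)^\gamma\qquad(v\le u).$$
Convex combinations of $K$-admissible processes are $K$-admissible.

**Lemma 4.** Let $X$ be $K$-admissible on $[s,t]$. Let $f$ be a $j$-block with $j\le n$, and put $\lambda=2^j$, $\tau=\tau_j$. For $q\ge2$, let $\|\cdot\|$ be the $L^q$ norm conditional on a sub-$\sigma$-field of $\mathcal F_s$. Let $Y$ be adapted, with
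$$\|Y_u\|\le M_0,\qquad \|Y_u-Y_v\|\le M_1|u-v|^{1/2}\quad\text{on }[s,t].$$
Put $M=M_1+K\lambda^{1-\zeta}M_0$. Then, for $s\le v\le u\le t$,
$$\|\mathbb E_v[f(X_u)Y_u]\|\lesssim\|f\|_\infty\Big(M_0\big(1+\tfrac{u-v}\tau\big)^{-2}+M\tau^{1/2}\Big),\tag{6}$$
$$\Big\|\int_s^tf(X_u)Y_u\,du\Big\|\lesssim\|f\|_\infty\tau^{1/2}\big(M_0(t-s)^{1/2}+M(t-s)\big).\tag{7}$$
Estimate (6) remains true with an extra factor $\tilde f(W_t)$ inside the expectation, if $\tilde f$ is $\mathcal F_v$-measurable, bounded by $1$, and has spectrum in $\{|\xi|\le\lambda/4\}$.

*Proof.* Normalise $\|f\|_\infty=1$. Both estimates are trivial on intervals of length at most $\tau$, which covers $j=0$.

For (6), let $h_k=2^{-k}(u-v)$ and $v_k=u-h_k$. Stop at the first $k=k_*$ with $h_k\le\tau$. Put
$$U_k=\tilde f(W_t)\,f(W_u+\mathbb E_{v_k}\vartheta_u)\,Y_{v_k}.$$
By (5), $\|\mathbb E_vU_0\|\lesssim M_0(1+h_0/\tau)^{-2}$.

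The difference $U_{k+1}-U_k$ is an $\mathcal F_{v_{k+1}}$-measurable function of $(W_u,W_t)$ to which (5) applies. Its supremum is at most
$$C\lambda\,|\mathbb E_{v_{k+1}}\vartheta_u-\mathbb E_{v_k}\vartheta_u|\,|Y_{v_k}|+|Y_{v_{k+1}}-Y_{v_k}|.$$
Conditioning first on $\mathcal F_{v_{k+1}}$ and then on $\mathcal F_{v_k}$ gives
$$\|\mathbb E_v(U_{k+1}-U_k)\|\lesssim(1+h_k/\tau)^{-2}\big(\lambda Kh_k^\gamma M_0+M_1h_k^{1/2}\big).$$
Since $\gamma<2$ and $\lambda\tau^\gamma=\lambda^{1-\zeta}\tau^{1/2}$, these terms sum to $O(M\tau^{1/2})$. The remaining difference $\tilde f(W_t)f(X_u)Y_u-U_{k_*}$ is bounded in the same way, without using (5).

For (7), let $h=t-s$ and $T_k=2^k\tau$. Put $U^{-1}_u=f(X_u)Y_u$ and $U^k_u=\mathbb E_{(u-T_k)\vee s}U_u^{-1}$. Stop at the first $k$ with $T_k\ge h$. By (6),
$$\|U^{k-1}_u-U^k_u\|\lesssim4^{-k}M_0+M\tau^{1/2}.$$
Here we used that, for $k\ge1$, the difference vanishes when $u\le s+T_{k-1}$.

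Cut $[s,t]$ into intervals of length $T_k$. The integrals of $U^{k-1}-U^k$ over the even intervals are martingale differences, and so are those over the odd intervals. By the Burkholder and Minkowski inequalities,
$$\Big\|\int_s^t(U^{k-1}_u-U^k_u)\,du\Big\|\lesssim(hT_k)^{1/2}\big(4^{-k}M_0+M\tau^{1/2}\big).$$
Sum over $k$. The last term $\int_s^t\mathbb E_sU_u^{-1}du$ is $O(M_0\tau+M\tau^{1/2}h)$ by (6). ∎

**Lemma 5.** Let $\zeta>\frac34$. Let $\theta$ start at a deterministic point and solve $\dot\theta=b^n(\theta+w)+\pi$, where $\pi$ is adapted and $|\pi|\le\min(1,2^{-n\alpha})$. Then $X=\theta+w$ is $K$-admissible with $K\lesssim1$, and
$$\|\theta_t-\theta_s\|_{q|s}\lesssim_q(t-s)^{1/2}.\tag{8}$$

*Proof.* Let $K$ be the best admissibility constant for time lags at most $h_0$. It is finite because $b^n$ is bounded. Let $h=t-s\le h_0$ and $\bar h=h\vee\tau_n$. We estimate $\|\theta_t-\mathbb E_s\theta_t\|_{2|s}$.

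The term $\pi$ contributes $O(\bar h^\gamma)$. By (N1), the blocks with $2^j\le\bar h^{-H}$ contribute at most
$$Ch\sum_{2^j\le\bar h^{-H}}2^{j(1-\alpha)}(\bar h^H+K\bar h^\gamma)\lesssim\bar h^\gamma(1+Kh^{\gamma-H}).$$
Other blocks occur only if $\bar h=h$. By (7) they contribute at most
$$C\sum_{2^j>h^{-H}}2^{-j\zeta}\big(h^{1/2}+K2^{j(1-\zeta)}h\big)\lesssim h^\gamma(1+Kh^{\gamma-H}).$$
Since $\gamma-H\ge\frac14$, we get $K\le C(1+Kh_0^{1/4})$. Hence $K\le2C$ for small $h_0$.

Summing (7) over all $j$ now gives (8) for lags at most $h_0$, and then for all lags by subdivision. Finally, (8) gives admissibility for lags larger than $h_0$. ∎

### 2.3 Pathwise estimates

Assume $\zeta\le1$ and $\zeta\min(1,\gamma)>\frac12$. Choose $\rho<\min(1,\gamma)$ with $\zeta\rho>\frac12$. Then choose $\beta<\zeta$ so close to $\zeta$ that
$$\nu:=\beta\rho-\tfrac12>0,\qquad(2\rho-1)\alpha+(2-2\rho)\beta>0.$$
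For $\beta=\zeta$ the second inequality just says $\rho<\gamma$.

Let $A^j$ and $A^{\le n}$ be the averaged fields of $b_j$ and $b^n$. Consider the following condition on $w$: for some $\Xi<\infty$ and all $j$ and $s<t$,
$$\|A^j_{s,t}\|_\infty+2^{-j}\|DA^j_{s,t}\|_\infty\le\Xi\,2^{-j\beta}(t-s)^{1/2}.\tag{P}$$

**Lemma 6.** If $b$ is periodic or compactly supported, then $w=\varphi+W$ satisfies (P) almost surely.

*Proof.* By (7) with $K=0$ and $Y=1$, the left side evaluated at a fixed point $y$ has $L^q$ norm $\lesssim2^{-j\zeta}(t-s)^{1/2}$. Take $(s,t,y)$ in a grid of mesh $2^{-Nj}$, with $y$ in a fixed ball. For $q$ large, Markov's inequality and Borel–Cantelli give (P) on these grids.

For $t-s\le\tau_j$ the bound is trivial. For $t-s>\tau_j$ the error from rounding to the grid is negligible once $N$ is large. So (P) holds on every ball, which settles the periodic case.

If $b$ has compact support, then $|b_j|+|Db_j|\lesssim2^{-j}$ at distance at least $1$ from the support. So (P) is trivial outside a large ball. ∎

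**Lemma 7.** Assume (P). Let $\theta+w$ be a solution, in which case put $n=\infty$ and $\eta=0$. Alternatively, let $\dot\theta=b^n(\theta+w)+\pi$ with $|\pi|\le\eta\le1$. Then, with $h=t-s$,
$$[\theta]_{C^\rho}\le C,\qquad|\theta_t-\theta_s-A_{s,t}(\theta_s)|\le Ch^{1+\nu}+C2^{-n\beta}h^{1/2}+\eta h.\tag{9}$$
The constant $C$ depends only on $\Xi$, $b$ and the exponents.

*Proof.* Condition (P), interpolated with $\|A^j_{s,t}\|_\infty\lesssim2^{-j\alpha}h$, gives
$$\|A^{\le n}_{s,t}\|_\infty\lesssim h^\rho,\qquad[A^{\le n}_{s,t}]_{C^\beta}\lesssim h^{1/2},\qquad\|A_{s,t}-A^{\le n}_{s,t}\|_\infty\lesssim2^{-n\beta}h^{1/2}.$$
In particular $\theta\in C^\rho$. Its increments are limits of Riemann sums of $\Gamma_{s,t}=A^{\le n}_{s,t}(\theta_s)+\int_s^t\pi$, and
$$|\Gamma_{s,t}-\Gamma_{s,u}-\Gamma_{u,t}|\lesssim[\theta]_{C^\rho}^\beta h^{1+\nu}.$$
By the sewing lemma [FH, Lemma 4.2], $|\theta_t-\theta_s-\Gamma_{s,t}|$ obeys the same bound. Thus $[\theta]_{C^\rho}\lesssim1+[\theta]^\beta_{C^\rho}$, and $\beta<1$ gives (9). ∎

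Under (P), therefore, approximations with $n\to\infty$, $\eta\to0$ and bounded initial points are precompact, and their limits are solutions. In particular solutions exist. Uniform limits and concatenations of solutions are solutions. Since $A_{s,t}(\theta_t)-A_{s,t}(\theta_s)=O(h^{1+\nu})$, time reversal maps solutions for $(b,w)$ to solutions for $(-b,w_{1-\cdot})$.

## 3. The endpoint

In this section $\zeta=1$.

**Proposition 8.** For every even $q$, all $n\ge2$, $t_0\le t$ and $y$,
$$\mathbb E|D\Phi^n_{t_0,t}(y)|^q\le C\exp\big(C(t-t_0)\,n\log n\big).$$

*Proof.* The process $X_t=\Phi^n_{t_0,t}(y)+w_t=W_t+\vartheta_t$ is admissible by Lemma 5. For a unit vector $e$, let $Y_t=(D\Phi^n_{t_0,t}(y)e)^{\otimes q}$. Then
$$\dot Y=\sum_{j\le n}V_j(X)Y,$$
where $V_j$ is the matrix-valued $j$-block induced by $Db_j$. It satisfies $\|V_j\|_\infty\lesssim\tau_j^{-1/2}$. Let $P_{s,t}$ be the propagator of this linear equation, and put $S^l_{s,t}=\int_s^tV_l(X_u)\,du$.

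*Short times.* Let $M_1$ be the best constant in $\|P_{s,u}-P_{s,v}\|_{2|s}\le M_1|u-v|^{1/2}$ on $[s,s+h_*]$. By (7), $M_1\le Cn(1+M_1h_*^{1/2})$. So $M_1\lesssim n$ for $h_*=c/n^2$ with $c$ small.

Apply (7) again, with weights $1$ and $P_{s,u}-I$. For $h=t-s\le h_*$ this gives
$$\|S^l_{s,t}\|_{2|s}\lesssim h^{1/2},\qquad\Big\|P_{s,t}-I-\sum_{l\le n}S^l_{s,t}\Big\|_{2|s}\lesssim n^2h.\tag{10}$$

Now fix $t\ge t_0+h_*$. For each $j$ we bound
$$B_j=|\mathbb E_s[V_j(X_t)P_{s,t}]|$$
at a suitable time $s=s_j\in[t-h_*,t]$.

*Low blocks: $\tau_j^{(1-H)/4}>h_*$.* There are $O(\log n)$ of these. Take $s=t-h_*$. By (6), $B_j\lesssim h_*^{-1/2}+n\lesssim n$.

*High blocks: $\tau_j^{(1-H)/4}\le h_*$.* Take $h=\tau_j^{3/4}$ and $s=t-h$. We claim that $B_j\lesssim1$.

Insert the expansion (10). The remainder contributes $\tau_j^{-1/2}n^2h\lesssim1$. By (6),
$$|\mathbb E_uV_j(X_t)|\lesssim\tau_j^{-1/2}\big(1+(t-u)/\tau_j\big)^{-2}+1.\tag{11}$$
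Taking $u=s$ shows that the term $I$ contributes $O(1)$. Integrating (11) shows that the terms with $l\le j+2$ contribute
$$\lesssim\sum_{l\le j+2}\tau_l^{-1/2}(\tau_j^{1/2}+h)\lesssim1.$$

In the terms with $l\ge j+3$, replace $V_j(X_t)$ by $V_j(W_t+\mathbb E_s\vartheta_t)$. By admissibility, (10) and Cauchy–Schwarz, the total error is
$$\lesssim2^j\tau_j^{-1/2}h^{1/2+H}\cdot nh^{1/2}=n\tau_j^{(1-H)/4}\lesssim1.$$
Now apply the last assertion of Lemma 4, with $f=V_l$ and $\tilde f$ a multiple of $V_j(\cdot+\mathbb E_s\vartheta_t)$. After integration in $u$, these terms contribute
$$\lesssim\sum_{j+3\le l\le n}\tau_j^{-1/2}\tau_l^{-1/2}\big(\tau_l+h\tau_l^{1/2}\big)\lesssim1+n\tau_j^{1/4}\lesssim1.$$
This proves the claim.

*Conclusion.* Since $q$ is even, $|Y_t|$ is a fixed linear functional of $Y_t$. So $m(t)=\mathbb E|Y_t|$ satisfies, for $t\ge t_0+h_*$,
$$m'(t)\lesssim\sum_{j\le n}\mathbb E\big[B_j|Y_{s_j}|\big]\lesssim n\log n\,\sup_{s\le t}m(s).$$
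Also $m\lesssim1$ on $[t_0,t_0+h_*]$. Apply Gronwall's lemma. ∎

**Proof of Theorems 1(a) and 2(a).** By embedding we may assume $z=1$. Take $H=\delta$, and let $W$ be either noise from Lemma 3. Fix an even $q\ge16d/\nu$. By Proposition 8 and our choice of $L_n$,
$$\mathbb E|D\Phi^n_{s,t}(y)|^q\le\omega_ne^{n\omega_n(t-s)},\qquad\omega_n=C\log n\,\log\log n,$$
for large $n$.

By Borel–Cantelli, the following holds almost surely. For every ball $B$ and all large $n$, we have $\int_B|D\Phi^n_{s,t}|^q\le16^n$ for all $s,t\in2^{-n}\mathbb Z\cap[0,1]$ with $0\le t-s\le1/\omega_n$. Together with (P), this defines a Borel set of paths that contains $\varphi+W$ almost surely, for every $\varphi$.

Fix $w$ in this set. For such $s,t$, Morrey's inequality gives
$$|\Phi^n_{s,t}(y)-\Phi^n_{s,t}(y')|\le C_B2^{n\nu/4}|y-y'|^{1-d/q},\qquad y,y'\in B.\tag{12}$$

Let $\theta+w$ be any solution, and put $h=2^{-n}$. By (9), all points below lie in a fixed ball, and
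$$|\theta_{u+h}-\Phi^n_{u,u+h}(\theta_u)|\lesssim h^{1+\nu}.$$
Telescope $u\mapsto\Phi^n_{u,t}(\theta_u)$ along the grid and use (12). This gives
$$|\theta_t-\Phi^n_{s,t}(\theta_s)|\lesssim2^n\,2^{n\nu/4}\,2^{-n(1+\nu)(1-d/q)}\le2^{-n\nu/2}.$$
Rounding a time to the grid changes a solution by $O(2^{-n/2})$.

Fix an integer $N>2/\nu$, and use (12) once more. For any two solutions, all large $n$, and every time $s$, we obtain
$$|\theta_s-\theta'_s|\le2^{-n}\quad\Longrightarrow\quad|\theta_t-\theta'_t|\le2^{-n/N}\ \text{ for }0\le t-s\le1/\omega_n.\tag{13}$$

Suppose that $\theta_s=\theta'_s$. Apply (13) successively with $n=N^{k_1},N^{k_1-1},\dots,N^{k_0}$. The distance stays at most $2^{-N^{k_0-1}}$ for a time
$$\sum_{k=k_0}^{k_1}\frac1{\omega_{N^k}}\gtrsim\sum_{k=k_0}^{k_1}\frac1{k\log k}.$$
Let $k_1\to\infty$ and then $k_0\to\infty$. The series diverges, so $\theta=\theta'$ on $[s,1]$.

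Backward uniqueness follows by time reversal. Indeed, the second noise is reversible, and for fBm the process $W_{1-\cdot}-W_1$ is again an fBm. Existence and continuous dependence follow from the compactness in Lemma 7 together with uniqueness. ∎

## 4. Non-uniqueness

It suffices to treat $d=2$, since the remaining coordinates in (2) decouple. Assume (3), so that $\alpha<\frac12$. Let $\varphi\in C^\delta$, and let $W$ be an fBm of index $H\in[\delta,\delta+\varepsilon_0]$. We take $\varepsilon_0$ small enough that (3) also holds for $(\zeta,H)$. Put
$$p=1-\zeta\in[1-z,\tfrac14),\qquad\eta=2^{-n/2}.$$

Consider two particles with a vanishing repulsion:
$$\dot\theta=b^n(\theta+w)+\eta\frac r{|r|},\qquad\dot\theta'=b^n(\theta'+w),\qquad r=\theta-\theta'.$$
The initial data are $\theta'_0=x_0-w_0$ and $r_0=\eta e_1$. Since $\frac d{dt}|r|\ge\eta-\|Db^n\|_\infty|r|$, the distance $|r|$ has a deterministic positive lower bound for each $n$. So the system is well posed. By Lemma 5, $X=\theta+w$ and $X'=\theta'+w$ are admissible.

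**Proposition 9.** If $\varepsilon_0=\varepsilon_0(\alpha,\delta)>0$ is small enough, then for every $\varphi\in C^\delta$,
$$\sup_n\mathbb E\int_0^1|r_t|^{-p/2}dt<\infty.$$

All constants in the proof are independent of $n$. The letter $N$ denotes an arbitrarily large exponent.

### Step 1. The time scale at distance $\ell$

Put $R(\ell)=\ell^{-2p}+\eta/\ell$. We claim that on $\{|r_s|\le\ell\}$,
$$\|r_u-r_v\|_{q|s}\lesssim\ell R(\ell)^{1/2}|u-v|^{1/2}\quad\text{for }u,v\in[s,s+h],\quad h=c_q/R(\ell).\tag{14}$$

Let $M_1$ be the best constant in front of $|u-v|^{1/2}$, and let $M_0=\ell+M_1h^{1/2}$. For $2^j\le1/\ell$, write
$$b_j(X)-b_j(X')=\int_0^1Db_j\big(aX+(1-a)X'\big)\,r\,da\tag{15}$$
and apply (7) with $Y=r$. For $2^j>1/\ell$, apply (7) to each particle with $Y=1$. Since $\ell^{-p}h^{1/2}\le c_q^{1/2}$, summation gives
$$M_1\lesssim\ell^{-p}(\ell+M_1h^{1/2})+\ell^{1-p}+\eta h^{1/2}.$$
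This proves (14) for small $c_q$.

Now use (14) with $\max(\ell,|r_s|)$ in place of $\ell$, and apply Markov's inequality. On $\{|r_s|\notin[\ell/4,4\ell]\}$ we get
$$\mathbb P_s\big(|r_t|\in[\ell/2,2\ell]\big)\lesssim_N\big((t-s)R(\ell)\big)^N.\tag{16}$$

### Step 2. The test function

Choose a smooth $\chi\ge0$ supported in $[\frac12,2]$ with $\sum_{m\in\mathbb Z}\chi(2^m\cdot)=1$ on $(0,\infty)$. Put
$$g_m(r)=|r|^p\chi(2^m|r|),\qquad g=\sum_{m\ge0}g_m.$$
Then $g$ is bounded, and $g(r)=|r|^p$ for $|r|\le1$. Define
$$T_m=\int_0^1\mathbb P(2^{-m-1}<|r_t|\le2^{-m})\,dt,\qquad Q_m=\big(2^{mp}+\eta2^{m(1-p)}\big)T_m.$$
Thus $Q_m=\ell^pR(\ell)T_m$ for $\ell=2^{-m}$. For each $n$, only finitely many $Q_m$ with $m\ge0$ are nonzero. Each fixed $Q_m$ is bounded uniformly in $n$.

The chain rule applied to $g(r_t)$ gives
$$\sum_{m\ge0}\sum_{j\le n}I_{m,j}+c\sum_{m\ge0}\eta2^{m(1-p)}T_m\le C,\tag{17}$$
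where
$$I_{m,j}=\mathbb E\int_0^1\nabla g_m(r_t)\cdot\big(b_j(X_t)-b_j(X'_t)\big)\,dt.$$
A small $\kappa=\kappa(\alpha)>0$ will be fixed in Step 4.

### Step 3. The terms with $|m-j|>\kappa j$

Let $\ell=2^{-m}$, $\lambda=2^j$, $R=R(\ell)$ and $\iota=p\kappa/4$. Put $h=c\ell^{2\iota}/R$ and $s=(t-h)_+$.

If $j\le m$, apply (6) to (15) with $Y=\nabla g_m(r)\otimes r$. If $j>m$, apply (6) to each particle with $Y=\nabla g_m(r)$.

On the event $\{|r_s|\in[\ell/4,4\ell]\}$, estimate (14) allows $M_0=C\ell^p$ in the first case and $M_0=C\ell^{p-1}$ in the second. In both cases $M_1\lesssim M_0R^{1/2}$. We use
$$(1+x)^{-2}\le x^{-1/2},\qquad \ell^{-p}\le R^{1/2}\le(t-s)^{-1/2},\qquad 1-2p\ge p.$$
Both cases then give
$$\big|\mathbb E_s\big[\nabla g_m(r_t)\cdot(b_j(X_t)-b_j(X_t'))\big]\big|\lesssim2^{-p|j-m|}\,\ell^pR^{1/2}(t-s)^{-1/2}.$$

Off that event, (16), (8) and Hölder's inequality give $M_0,M_1=O(\ell^N)$. So the same bound holds there with an extra factor $\ell^N$.

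Integrating separately over $t\le h$ and $t>h$, we obtain
$$|I_{m,j}|\lesssim2^{-p|j-m|}\Big(2^{-pm}+2^{\iota m}\sum_{|l-m|\le2}Q_l\Big).$$
If $|m-j|>\kappa j$, then $|m-j|\ge\kappa m/2$. Therefore
$$\sum_{|m-j|>\kappa j}|I_{m,j}|\lesssim1+\sum_{m\ge0}2^{-p\kappa m/4}Q_m.\tag{18}$$

### Step 4. The terms with $|m-j|\le\kappa j$

Any fixed finite number of values of $j$ contributes $O(1)$, so let $j_0\le j\le n$ with $j_0$ large. Put
$$\lambda=2^j,\qquad\tau=\tau_j,\qquad h=\tau\lambda^\kappa,\qquad\Theta=\lambda^{-\alpha}\tau,$$
$$G=\sum_{|m-j|\le\kappa j}g_m,\qquad F(x,x')=\nabla G(x-x')\cdot\big(b_j(x)-b_j(x')\big).$$
In this step, $\lessapprox$ means $\lesssim$ up to a factor $\lambda^{C\kappa}$, with $C$ an absolute constant. We have
$$\lambda\Theta=\lambda^p\tau^{1/2}\le\lambda^{-1/4},\qquad\|D^kF\|_\infty\lessapprox\lambda^{k+1-p-\alpha},\qquad\Theta\|DF\|_\infty\lessapprox\lambda^p.$$

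By Fubini's theorem,
$$\sum_{|m-j|\le\kappa j}I_{m,j}=\int_0^{1-2h}\frac1h\,\mathbb E\int_{s+h}^{s+2h}F(X_u,X'_u)\,du\,ds+O(h\|F\|_\infty).\tag{19}$$
The error is $\lessapprox\tau^{1/2}$, which is summable in $j$.

Fix $s$. Let $\mathcal E$ be the event that $|r_s|\in[2^{-m-2},2^{-m+2}]$ for some $m$ with $|m-j|\le\kappa j$. For these $m$ we have $hR(2^{-m})\lessapprox\lambda^{-1/2}$, because $\eta\le\lambda^{-1/2}$. By (16), the complement of $\mathcal E$ contributes $O(\lambda^{-N})$. On $\mathcal E$, (14) gives $\|r_u\|_{2|s}\lessapprox\lambda^{-1}$ for $u\in[s,s+2h]$. We work on $\mathcal E$ from now on.

*Freezing.* Let $\sigma=1/(8+16|\alpha|)$. Split $b^n=b^{\rm lo}+b^{\rm mid}+b^{\rm hi}$, where $b^{\rm mid}$ consists of the blocks $l\le n$ with $|l-j|\le\sigma j$. Define
$$\hat X_u=w_u+\theta_s+\int_s^u\mathbb E_sb^{\rm lo}(X_v)\,dv,\qquad\hat X'_u=\hat X_u-r_s.$$
Then $\hat X-W$ is $\mathcal F_s$-measurable. The contributions to $X_u-\hat X_u$ and $X'_u-\hat X'_u$ have the following sizes in $\|\cdot\|_{2|s}$.

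* Low blocks, by (N1) and Lemma 5: $\;h\lambda^{(1-\sigma)(1-\alpha)}\big(h^H+\sup_v\|r_v\|_{2|s}\big)\lessapprox\Theta\lambda^{-\sigma/2}$.
* High blocks, by (7): $\;\lambda^{-(1+\sigma)\zeta}h^{1/2}+\lambda^{1-2\zeta}h\lessapprox\Theta(\lambda^{-\sigma/2}+\lambda\Theta)$.
* Repulsion: $\;\eta h\lessapprox\Theta\lambda^{\alpha-1/2}$.
* Middle blocks: $\;h\|b^{\rm mid}\|_\infty\lessapprox\Theta\lambda^{\sigma|\alpha|}$.

So both differences are $\lessapprox\Theta\lambda^{\sigma|\alpha|}$. Replacing $X,X'$ by $\hat X,\hat X'$ inside the middle blocks therefore costs
$$\lessapprox h\|Db^{\rm mid}\|_\infty\Theta\lambda^{\sigma|\alpha|}\lessapprox\Theta\cdot\lambda\Theta\cdot\lambda^{\sigma(1+2|\alpha|)}\le\Theta\lambda^{-1/8}.$$
The second-order Taylor remainder of $F$ is $\lessapprox\|D^2F\|_\infty\Theta^2\lambda^{2\sigma|\alpha|}\lessapprox\lambda^{p-1/8}$.

Put $c_0=\min(\sigma/2,\frac12-\alpha)$, and fix $\kappa$ to be a sufficiently small absolute multiple of $c_0$. For $u\in[s+h,s+2h]$ we obtain
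$$\begin{aligned}\mathbb E_sF(X_u,X'_u)={}&\mathbb E_sF(\hat X_u,\hat X'_u)\\&+\int_s^u\mathbb E_s\Big[DF(\hat X_u,\hat X'_u)\big(b^{\rm mid}(\hat X_v),b^{\rm mid}(\hat X'_v)\big)\Big]dv+O(\lambda^{p-c_0/2}).\end{aligned}\tag{20}$$

*Non-resonant terms.* The first term on the right is $O(\lambda^{-N})$ by (5), since $u-s\ge\tau\lambda^\kappa$.

The integrand in the second term is a sum of $O(j)$ exponentials $e^{i(\xi\cdot\hat X_u+\xi'\cdot\hat X_v)}$. Their coefficients are $\mathcal F_s$-measurable and polynomially bounded in $\lambda$. Here $\xi\in\{\pm\lambda e_1,\pm\lambda e_2\}$, and $\xi'$ is a frequency of $b^{\rm mid}$.

If $\xi'\ne-\xi$, then $|\xi+\xi'|\ge\lambda/2$, and the conditional mean of the exponential is $O(\lambda^{-N})$. To see this, apply (N2) from time $v$ if $u-v\ge h/2$. Otherwise $v-s\ge h/2$, and we apply (N2) from time $s$ to the pair $(W_v,W_u)$.

*Resonant terms.* It remains to consider $\xi'=-\xi$. We have
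$$DF(x,x')(y,y')=D^2G\big[y-y',\,b_j(x)-b_j(x')\big]+\nabla G\cdot\big(Db_j(x)y-Db_j(x')y'\big).$$
The resonant part of $Db_j(\hat X_u)b^{\rm mid}(\hat X_v)$ depends only on $\hat X_u-\hat X_v$. This equals $\hat X'_u-\hat X'_v$, so the terms containing $\nabla G$ cancel exactly.

The coefficient of $e^{\pm i\lambda x_k}$ in $b_j$ is $\frac12\lambda^{-\alpha}(1,\mp i)$, and
$$D^2G\big[(1,i),(1,-i)\big]=\Delta G.$$
So (20) yields
$$\frac1h\,\mathbb E_s\int_{s+h}^{s+2h}F(X_u,X'_u)\,du=\frac{\lambda^{-2\alpha}}{4h}\,\Delta G(r_s)\sum_{k=1}^2|1-e^{i\lambda r^k_s}|^2\,\Gamma_k+O(\lambda^{p-c_0/2}),\tag{21}$$
where
$$\Gamma_k=2\int_{s+h}^{s+2h}\!\int_s^u\mathbb E_s\cos\big(\lambda(\hat X^k_u-\hat X^k_v)\big)\,dv\,du.$$
By (5) applied from time $v$, the integrand is $O((1+(u-v)/\tau)^{-3})$. Hence
$$|\Gamma_k|\lesssim h\tau,\qquad\Gamma_k=\mathbb E_s\Big|\int_{s+h}^{s+2h}e^{i\lambda\hat X^k_u}du\Big|^2+O(\tau^2).\tag{22}$$

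### Step 5. A lower bound for $\Gamma_k$

Put $c_1=\frac14\min((1-z)\kappa,c_0)$ and $\varepsilon=c_1/2$. These depend only on $\alpha$ and $\delta$. Choose $\delta'<\delta$ and $\varepsilon_0$ so that
$$(1+2H)(1/\delta'-1/H)\le\varepsilon\quad\text{for all }H\in[\delta,\delta+\varepsilon_0].$$
We claim that, outside an event of probability $O(\lambda^{-N})$,
$$\Gamma_k\ge c\,h\tau\lambda^{-\varepsilon}.\tag{23}$$

Let $\tau'=\lambda^{-1/\delta'}$. Take $\lfloor h/\tau'\rfloor$ disjoint intervals $J_l$ of length $\tau'$ in $[s+h,s+2h]$. Let $\psi_l$ be a fixed nonnegative smooth bump, rescaled to $J_l$, with height $c(\tau')^H$.

For $\psi=\sum c_l\psi_l$, disjointness of the supports gives
$$\|\psi\|^2_{\mathcal H}\lesssim(\tau')^{-1-2H}\big(\|\psi\|_{L^2}^2+(\tau')^4\|\psi''\|_{L^2}^2\big)\lesssim c^2\sum c_l^2.$$
So for small $c$ we can write $W^k=\tilde W+\sum Z_l\psi_l$ as in (4). Let $\mathcal G\supset\mathcal F_s$ be generated by $\tilde W$ and the other component of $W$. Then $\tilde X=\hat X^k-\sum Z_l\psi_l$ is $\mathcal G$-measurable.

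Let $\Omega'\in\mathcal G$ be the event that $\lambda\tilde X$ oscillates by at most $\frac1{10}$ on every $J_l$. The deterministic contributions to this oscillation are bounded by
$$\lambda(\tau')^\delta[\varphi]_{C^\delta}+\lambda\tau'\|b^{\rm lo}\|_\infty,$$
which tends to $0$. For $\delta'<\delta''<\delta$, the random contributions are bounded by a negative power of $\lambda$ times $[W]_{C^{\delta''}}+\max_l|Z_l|$. Hence $\mathbb P(\Omega')=1-O(\lambda^{-N})$.

Given $\mathcal G$, the variables $f_l(Z_l)$ are independent, where
$$f_l(y)=\int_{J_l}e^{i\lambda(\tilde X_u+y\psi_l(u))}du.$$
On $\Omega'$ and for $|y|\le1$, the phase stays within $\frac15$ of a constant. Differentiating in $y$ therefore gives
$$|f_l(y)-f_l(y')|\gtrsim\lambda(\tau')^{1+H}|y-y'|\qquad(|y|,|y'|\le1).$$
So on $\Omega'$, the integral in (22) has $\mathcal G$-conditional variance at least
$$c\,(h/\tau')\,\lambda^2(\tau')^{2+2H}\ge c\,h\tau\lambda^{-\varepsilon}.$$
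Finally, $\mathbb P_s(\Omega')\ge\frac12$ outside an event of probability $O(\lambda^{-N})$. Also $\tau^2=h\tau\lambda^{-\kappa}$ with $\kappa>\varepsilon$. This proves (23).

### Step 6. Summation

The exceptional events in (23) contribute a summable error. Outside them $\Gamma_k\ge0$. On the support of $G$, except in its two extreme dyadic shells, we have
$$\Delta G(r)=p^2|r|^{p-2}>0.$$
So the main term in (21) is nonnegative there. On the shell $2^{-j-1}<|r_s|\le2^{-j}$ it is at least $c\lambda^{p-\varepsilon}$. After integration in $s$ this shell contributes at least $c\lambda^{p-\varepsilon}(T_j-2h)$, and $\lambda^ph$ is summable in $j$.

In an extreme shell $|r_s|\sim\ell=2^{-m}$ we have $|m-j|\ge\kappa j-1$. By (22), the main term there is bounded in absolute value by
$$C\lambda^{-2\zeta}\ell^{p-2}\min(1,\lambda\ell)^2\lesssim2^{mp}\,2^{-2p|j-m|}.$$
These shells are therefore controlled by the right side of (18).

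The error in (21) occurs only on $\mathcal E$. It contributes
$$\lesssim\sum_j2^{j(p-c_0/2)}\sum_{|m-j|\le\kappa j+2}T_m\lesssim1+\sum_{m\ge0}2^{-c_0m/4}Q_m.$$

Inserting these bounds and (18) into (17), we get
$$\sum_{j_0\le j\le n}2^{j(p-\varepsilon)}T_j+\sum_{m\ge0}\eta2^{m(1-p)}T_m\lesssim1+\sum_{m\ge0}2^{-c_1m}Q_m.$$
For $m>n$ we have $\eta2^{m(1-p)}\ge2^{mp}$, since $p<\frac14$. Hence
$$\sum_{m\ge0}2^{-\varepsilon m}Q_m\lesssim1+\sum_{m\ge0}2^{-2\varepsilon m}Q_m.$$
Both sums are finite. The terms with large $m$ on the right can be absorbed on the left, and the others are bounded. So $\sum_m2^{m(p-\varepsilon)}T_m\lesssim1$. Since $\varepsilon\le p/2$, Proposition 9 follows. ∎

**Proof of Theorems 1(c) and 2(b).** Write $r^n$ for the separation at truncation level $n$. Consider the set of paths $w$ satisfying (P) and
$$\liminf_n\int_0^1|r^n_t|^{-p/2}dt<\infty.$$
This set is Borel. It contains $\varphi+W$ almost surely, by Lemma 6, Proposition 9 and Fatou's lemma.

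For such a $w$, take a subsequence that realises the lower limit and along which both particles converge uniformly. By Lemma 7, the limits $x,x'$ are solutions starting from $x_0$. By Fatou's lemma, $\int_0^1|x_t-x'_t|^{-p/2}dt<\infty$. So $x_t\ne x'_t$ for a.e. $t$.

For Theorem 1(c), take $H>\delta$, so that $W$ is tight in $C^\delta$. Multiply $b$ by a smooth compactly supported function equal to $1$ on $\{|x|\le2\}$. For a short time, $x$ and $x'$ also solve the equation with this drift. By Lemmas 6 and 7, applied to the new drift, they extend to $[0,1]$.

For Theorem 2(b), take $H=\delta$ and $\varphi=0$. It remains to disprove pathwise uniqueness. Let $B$ be the Brownian motion in the Volterra representation of $W$ on $[0,1]$. The approximating pairs $(\theta,\theta')$ are adapted to its filtration, and by (9) the laws of $(B,W,\Xi,\theta,\theta')$ are tight.

Under any limit law, the future increments of $B$ remain independent of the past of $(B,W,\theta,\theta')$. The bounds (P) and (9) pass to the limit, so both components give solutions. By lower semicontinuity, $\mathbb E\int_0^1|\theta_t-\theta'_t|^{-p/2}dt<\infty$. We thus have two almost surely distinct adapted solutions driven by the same fBm. ∎

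## 5. Regularity of the flow, and dimension one

**Proof of Theorem 1(b).** Fix $\mu<z$. Let $W$ be an fBm with $H>\delta$, chosen so that $\zeta>\max(1,\mu)$ and $\zeta$ is not an integer. For an adapted process put
$$\mathcal N_q(Y)=\|Y_0\|_{L^q}+\sup_{s<t}\frac{\|Y_t-Y_s\|_{L^q}}{(t-s)^{1/2}}.$$
Then $\mathcal N_q(YY')\lesssim\mathcal N_{2q}(Y)\,\mathcal N_{2q}(Y')$. Let $X_t=\Phi^n_{0,t}(y)+w_t$. Lemmas 4 and 5 give
$$\mathcal N_q\Big(\int_0^\cdot D^kb_j(X)Y\,du\Big)\lesssim2^{j(k-\zeta)}\mathcal N_q(Y).\tag{24}$$

Suppose that $Y=U+\int_0^\cdot Db^n(X)Y\,du$. Since $\sum_j2^{j(1-\zeta)}<\infty$, estimate (7) on $[s,s+h]$ gives
$$M_1\le\mathcal N_q(U)+C\big(\|Y_s\|_{L^q}+M_1h^{1/2}\big).$$
Absorb the last term for small $h$ and iterate. This yields $\mathcal N_q(Y)\lesssim\mathcal N_q(U)$, uniformly in $n$.

The derivative $D^k\Phi^n_{0,\cdot}(y)$ solves such an equation. For $k=1$ we have $U=I$. For $k\ge2$, $U$ is a sum of integrals of $D^lb^n(X)$, $2\le l\le k$, applied to lower derivatives of $\Phi^n$. By (24) and induction, for all $q$,
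$$\mathcal N_q(D^k\Phi^n)\lesssim1\quad(1\le k<\zeta),\qquad\mathcal N_q(D^k\Phi^n)\lesssim2^{n(k-\zeta)}\quad(k=\lceil\zeta\rceil).$$

The same estimates hold for the drifts $b^{n-1}+ab_n$ with $a\in[0,1]$. The $a$-derivative of their flow solves the linear equation with $U=\int_0^\cdot b_n(X)\,du$. So $\Delta^n=\Phi^n_{0,\cdot}-\Phi^{n-1}_{0,\cdot}$ satisfies $\mathcal N_q(\Delta^n)\lesssim2^{-n\zeta}$.

Let $k=\lceil\zeta\rceil$, and take $q>2$ with $\mu+d/q<\zeta$. On a ball $B$, the rescaled Sobolev inequality reads
$$\|f\|_{C^\mu(B)}\lesssim2^{n(\mu+d/q)}\big(\|f\|_{L^q(B)}+2^{-nk}\|D^kf\|_{L^q(B)}\big).$$
Combining it with Kolmogorov's criterion in time gives
$$\mathbb E\sup_t\|\Delta^n_t\|_{C^\mu(B)}\lesssim2^{n(\mu+d/q-\zeta)}.$$
So the Borel condition $\sum_n\sup_t\|\Delta^n_t\|_{C^\mu(B)}<\infty$ holds for a.e. $w$. By Lemma 7 and part (a), the limit of $\Phi^n_{0,t}$ is the flow in the variable $\theta=x-w$. Intersect over countably many $\mu$ and $B$. ∎

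**Proof of Theorem 1(d).** By (a) we may assume $z<1$. We use the classical strict comparison argument for scalar ODEs. Comparison is also the one-dimensional ingredient in [BM].

Let $W$ be an fBm with $H>\delta$ and $\zeta\min(1,\gamma)>\frac12$. As the random element witnessing prevalence, take $t\mapsto W_t+Ut$, where $U$ is independent of $W$ and uniform on $[0,1]$.

By Lemma 6 and Fubini's theorem, the following holds almost surely: the path $w=\varphi+W$ satisfies (P), and so does $w^a_t=w_t+at$ for a.e. $a$. For such an $a$, let $x^a$ be any solution driven by $w^a$ and starting from $x_0$. Put $y^a=x^a-w$.

The sewing lemma, applied along a straight line, shows that the averaged field of $w^a$ equals $A_{s,t}(\cdot+as)+O((t-s)^{1/2+\beta})$. Since $\beta>\frac12$,
$$y^a_t-y^a_s=A_{s,t}(y^a_s)+a(t-s)+o(t-s).$$
Let $a<a'$. At each of its zeros, $y^{a'}-y^a$ has right derivative $a'-a>0$. Hence $y^a\le y^{a'}$ on $[0,1]$.

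For a fixed rational $t$, the open intervals spanned by the possible values of $y^a_t$ are therefore disjoint for different $a$. So uniqueness fails for at most countably many of these $a$.

It remains to check measurability. By (9), the set of paths that satisfy (P) with $\Xi=N$ and admit two solutions from $x_0$ at distance at least $1/N$ is closed. So the set of paths satisfying (P) for which the solution is unique is Borel. ∎

## References

[ART] L. Anzeletti, A. Richard, E. Tanré, *Regularisation by fractional noise for one-dimensional differential equations with distributional drift*, Electron. J. Probab. 28 (2023).

[BLM] O. Butkovsky, K. Lê, T. Matsuda, *Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts*, arXiv:2611.16344.

[BM] O. Butkovsky, L. Mytnik, *Weak uniqueness for singular stochastic equations*, arXiv:2405.13780.

[CG] R. Catellier, M. Gubinelli, *Averaging along irregular curves and regularisation of ODEs*, Stochastic Process. Appl. 126 (2016).

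[CHR] M. Colombo, E. Hess-Childs, K. Rowan, *Effective Lagrangian regularity and the uniqueness threshold for random Hölder velocity fields*, arXiv:2608.05931.

[D] A. M. Davie, *Uniqueness of solutions of stochastic differential equations*, Int. Math. Res. Not. (2007).

[FH] P. Friz, M. Hairer, *A Course on Rough Paths*, Springer, 2014.

[G] M. Gerencsér, *Regularisation by regular noise*, Stoch. Partial Differ. Equ. Anal. Comput. 11 (2023).

[GGe] L. Galeati, M. Gerencsér, *Solution theory of fractional SDEs in complete subcritical regimes*, arXiv:2207.03475.

[GGu] L. Galeati, M. Gubinelli, *Noiseless regularisation by noise*, arXiv:2003.14264.

[GHR] L. Goudenège, E. M. Haress, A. Richard, *Numerical approximation of SDEs with fractional noise and distributional drift*, Stochastic Process. Appl. (2025).

[HR] E. Hess-Childs, K. Rowan, *Sharp pathwise nonuniqueness for additive SDEs*, arXiv:2604.23883.

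[HSY] B. Hunt, T. Sauer, J. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992).

[L] K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).

[LR] Y. Le Jan, O. Raimond, *Integration of Brownian vector fields*, Ann. Probab. 30 (2002).

[S] A. V. Shaposhnikov, *Some remarks on Davie's uniqueness theorem*, Proc. Edinb. Math. Soc. 59 (2016).
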